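\documentclass{article}
\usepackage{geometry}
\usepackage[sc]{mathpazo}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Hp}{\mathbb H}
\newcommand{\Dd}{\mathbb D}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{Minimization of the Dirichlet eigenvalues with a small volume obstacle: arbitrary index and rough boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

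\begin{abstract}
We study how to remove a compact set of small measure $\e$ from a box $D\subset\R^N$ so that the $k$-th Dirichlet eigenvalue increases as little as possible. For every Lipschitz box, every $k$ and every multiplicity, we show that the least increase is $\kappa_k\e+o(\e)$, and we locate the optimal obstacles. The constant $\kappa_k$ is an explicit min-max, which involves the nuclear norm of the gradients of eigenfunctions on their common zero set.

If the eigenvalue is simple and the nodal set crosses a smooth boundary transversally, then $\kappa_k=0$. In this case we find the exact term of order $\e^2$, and we prove that the optimal obstacles are asymptotic to a tube whose sections are half astroids. For $k=1$ we also treat all bounded simply connected planar boxes: the increase has order $\e$ exactly when the Riemann map is Lipschitz.
\end{abstract}
\noindent{\footnotesize\textbf{AMS-Subject Classification}. 49Q10, 35P15, 35R35, 31B25.}

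\section{Introduction}

The optimal shapes for a Dirichlet eigenvalue under a volume and an inclusion constraint are seldom explicit, see \cite{H}. For the first eigenvalue their existence and regularity are well understood \cite{BDM,BL,RTV}. For higher eigenvalues, which may be multiple and have sign-changing eigenfunctions, even the regularity theory is delicate \cite{KL}, and little is known about the geometry. The regime in which only a small part of the box has to be given up is a natural one in which to look for a precise description.

Let $D\subset\R^N$, $N\ge2$, be a bounded domain. For an open set $\Omega\subset D$, let $\la_1(\Omega)\le\la_2(\Omega)\le\dots$ be the eigenvalues of the Dirichlet Laplacian. We consider
\begin{equation}\label{problem}
\la_{k,\e}:=\inf\{\la_k(D\setminus K):\ K\subset\overline D\text{ compact},\ |K\cap D|=\e\}.
\end{equation}
By monotonicity, the infimum is unchanged if we allow $|K\cap D|\ge\e$. Noris, Siclari and Verzini \cite{NSV} proved that, if $D$ is of class $C^{2,\alpha}$ and $\phi_0$ is its positive normalized first eigenfunction, then
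\begin{equation}\label{nsv}
\la_{1,\e}=\la_1(D)+\e\min_{\partial D}|\nabla\phi_0|^2+o(\e).
\end{equation}
They also proved that the optimal obstacles accumulate at minimum points of $|\nabla\phi_0|$ on $\partial D$ and have a regular free boundary. In \cite[Remark 1.4]{NSV} they propose the study of higher eigenvalues.

Their lower bound compares the relative capacity of $K$ with $\int_K|\nabla\phi_0|^2$. This comparison is sharp because, at the scale of the obstacle, the eigenfunction is scalar and essentially linear. That need not be so for a multiple eigenvalue, near a rough boundary, or where a nodal set meets $\partial D$. We treat these three situations.

Fix $k\ge1$, let $\la:=\la_k(D)$ and let $\E$ be the corresponding eigenspace. Let
\[
j:=k-\#\{i:\la_i(D)<\la\}\in\{1,\dots,\dim\E\}
\]
be the position of $k$ in its cluster. For a subspace $V\subset\E$ of dimension $j$, we set
\[
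Z_V:=\{x\in D:\ \phi(x)=0\text{ for all }\phi\in V\},\qquad
S_V:=\Big\{U\in V^j:\ \int_D|U|^2=1\Big\}.
\]
If $D$ is Lipschitz, eigenfunctions have a normal derivative a.e.\ on $\partial D$ (see Appendix \ref{app}). For $U\in S_V$ we define
\[
\ell_U(x):=
\begin{cases}
\|\nabla U(x)\|_*^2,& x\in Z_V,\\[2pt]
\displaystyle\lim_{r\to0}\ \essinf_{\partial D\cap B_r(x)}|\partial_\nu U|^2,& x\in\partial D,
\end{cases}
\]
where $\|\cdot\|_*$ is the nuclear norm of a matrix, that is, the sum of its singular values. Our main result is the following.

\begin{theorem}\label{thm:first}
Let $D\subset\R^N$ be a bounded Lipschitz domain and $k\ge1$. Then, as $\e\to0^+$,
\begin{equation}\label{kappa}
\la_{k,\e}=\la_k(D)+\kappa_k\,\e+o(\e),\qquad
\kappa_k:=\min_{\substack{V\subset\E\\ \dim V=j}}\ \max_{U\in S_V}\ \inf_{Z_V\cup\partial D}\ell_U .
\end{equation}
Moreover, let $|K_n|=\e_n\to0$ and $\la_k(D\setminus K_n)=\la_{k,\e_n}+o(\e_n)$, and suppose that $\e_n^{-1}\chi_{K_n}\overset{*}{\wto}\mu$. Then there is a minimizing $V$ such that, for every maximizing $U\in S_V$, the measure $\mu$ is concentrated on $\{x\in Z_V\cup\partial D:\ell_U(x)=\kappa_k\}$.
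\end{theorem}

\begin{remark}
For $k=1$ we obtain $\kappa_1=\essinf_{\partial D}|\nabla\phi_0|^2$, which extends \eqref{nsv} to Lipschitz boxes. For higher eigenvalues the interior term cannot be omitted. In the unit disk $\kappa_3=\la_3(D)/\pi$ is determined by the boundary. On the other hand $\kappa_5=0$, because all the eigenfunctions of $\la_4=\la_5$ vanish to second order at the center, although the boundary term alone would be positive.
\end{remark}

Suppose now that $D$ is smooth and that $\la$ is simple, with normalized eigenfunction $\phi$. We assume the transversality condition
\begin{equation}\label{transv}
0\text{ is a regular value of }\phi\text{ in }D,\text{ and of }\partial_\nu\phi\text{ on }\partial D.
\end{equation}
Let $\Sigma:=\{\partial_\nu\phi=0\}\subset\partial D$. If $\Sigma$ is empty, then $\kappa_k>0$ and \eqref{kappa} gives the leading term. Otherwise $\kappa_k=0$, and we set
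\[
a:=|\nabla_{\partial D}\,\partial_\nu\phi|>0\ \text{ on }\Sigma,\qquad
I:=\int_\Sigma a^{-2}\,d\mathcal H^{N-2}.
\]
Near $\Sigma$ we use coordinates $(x,y,s)$, where $y$ is the distance from $\partial D$, $s$ is the nearest point of $\Sigma$, and $x=\phi/(a(s)y)$. They are orthonormal along $\Sigma$, see Section \ref{sec:quad}. We denote by
\[
\A:=\big\{(x,y):\ y\ge0,\ |x|^{2/3}+y^{2/3}\le(4/3)^{2/3}\big\}
\]
the half astroid of area $\pi/3$.

\begin{theorem}\label{thm:quad}
Let $D\subset\R^N$ be a smooth bounded domain, let $\la_k(D)$ be simple, and assume \eqref{transv} with $\Sigma\ne\emptyset$. Then
\[
\la_{k,\e}=\la_k(D)+\frac{3}{2\pi I}\,\e^2+o(\e^2).
\]
Furthermore, if $|K_\e|=\e$ and $\la_k(D\setminus K_\e)=\la_{k,\e}+o(\e^2)$, then $|K_\e\triangle K_\e^*|=o(\e)$, where
\[
K_\e^*:=\Big\{(x,y,s):\ (x,y)\in\frac1{a(s)}\sqrt{\frac{3\e}{\pi I}}\ \A\Big\}.
\]
\end{theorem}

Thus the obstacle spreads along the whole of $\Sigma$, with density proportional to $a^{-2}$. Together, Theorems \ref{thm:first} and \ref{thm:quad} give the leading term for every simple eigenvalue satisfying \eqref{transv}.

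Our last result requires no regularity of the box. Let $\Dd$ be the unit disk.

\begin{theorem}\label{thm:plane}
Let $D\subset\R^2$ be a bounded simply connected domain, and let $f:\Dd\to D$ be a conformal bijection. Then $b(z):=\phi_0(f(z))/(1-|z|)$ extends to a positive continuous function on $\overline\Dd$, and
\[
\lim_{\e\to0^+}\frac{\la_{1,\e}-\la_1(D)}{\e}=\liminf_{|z|\to1}\frac{b(z)^2}{|f'(z)|^2}.
\]
In particular, the limit is positive if and only if $f$ is Lipschitz.
\end{theorem}

\begin{remark}
Our results apply to all almost optimal obstacles and use no regularity of the free boundary. We do not prove such regularity, nor the convergence in Hausdorff distance obtained in \cite{NSV} for $k=1$. When $\kappa_k=0$ and Theorem \ref{thm:quad} does not apply, the leading term remains open.
\end{remark}

The idea of measuring the variation of an eigenvalue by a capacity is classical \cite{Co,AFHL}; see \cite{ALM} for multiple eigenvalues. The expansions in those papers concern prescribed holes. Here the lower bounds must hold for all obstacles, including those that contain large pieces of a nodal set.

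At the boundary we obtain them by calibrating with the translates of a monotone harmonic function. This device is familiar from the proofs that monotone solutions are minimizers, see \cite{AAC} and, for the one-phase problem, \cite{EFY}. In the interior we use the divergence inequality and the ellipsoids that appear in the Hashin--Shtrikman bounds for polarization tensors \cite{Lip,CV}. A related question for linear maps arises in the blow-up analysis of the vectorial Bernoulli problem \cite{MTV,SV}. The astroid profile comes from the classical hodograph method; what we need, and prove, is its global minimality and stability.

Section \ref{sec:spec} reduces \eqref{problem} to estimates of Dirichlet integrals, and Section \ref{sec:cal} contains the calibration arguments. The three theorems are proved in Sections \ref{sec:first}, \ref{sec:quad} and \ref{sec:plane}. Appendix \ref{app} states the known facts on harmonic functions that we use.

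\section{Quantitative spectral estimates}\label{sec:spec}

In this section $D$ is any bounded domain. We write $\|\cdot\|$ for the $L^2$ norm, we extend functions of $H^1_0$ by zero, and we set
\[
Q(u,w):=\int_D(\nabla u\cdot\nabla w-\la uw),\qquad Q(u):=Q(u,u).
\]
Thus $Q(\phi,\cdot)=0$ for $\phi\in\E$. Let $\E_-$ be the sum of the eigenspaces below $\la$. It has dimension $k-j$.

\begin{lemma}\label{lem:upper}
Let $V\subset\E$ have dimension $j$, and let $S\subset\overline D$ be compact with $S\cap D$ finite. Let $K_\e\subset\overline D$ be compact and $T_\e:V\to H^1_0(D)$ linear, with
\[
\phi-T_\e\phi\in H^1_0(D\setminus K_\e),\qquad
\|\nabla T_\e\phi\|^2\le\delta_\e\|\phi\|^2,\qquad 0<\delta_\e\to0 .
\]
If $K_\e$ and the supports of the functions $T_\e\phi$ lie in a neighbourhood of $S$ of radius $o(1)$, then $\la_k(D\setminus K_\e)\le\la+(1+o(1))\delta_\e$.
\end{lemma}

\begin{proof}
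Points have zero capacity, so $C^\infty_c(D\setminus S)$ is dense in $H^1_0(D)$. Approximating $\E_-$, we find $W\subset C_c^\infty(D\setminus S)$ of dimension $k-j$ on which $Q(w)\le-c\|w\|^2$, with $c>0$.

Let $u=w+\phi-T_\e\phi$, with $w\in W$ and $\phi\in V$. For small $\e$ we have $u\in H^1_0(D\setminus K_\e)$, and $w$ and $T_\e\phi$ have disjoint supports. Hence
\[
Q(u)=Q(w)+Q(T_\e\phi)\le-c\|w\|^2+\delta_\e\|\phi\|^2 .
\]
Since $\|\phi\|\le(1+o(1))(\|u\|+\|w\|)$, Young's inequality gives
\[
Q(u)\le(1+o(1))\delta_\e\|u\|^2-\frac c2\|w\|^2 .
\]
In particular $u=0$ only if $w=\phi=0$. The functions $u$ therefore form a space of dimension $k$, and the min-max principle applies.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $0<t_n\to0$ and let $K_n\subset\overline D$ be compact sets with
\[
\limsup_n\frac{\la_k(D\setminus K_n)-\la}{t_n}\le\kappa<\infty .
\]
Up to a subsequence, there is a subspace $V\subset\E$ of dimension $j$ with the following property. For every $U\in S_V$ there are $U_n\in\E^j$ and $v_n,w\in H^1_0(D;\R^j)$ such that $U_n\to U$, $v_n=U_n$ a.e.\ on $K_n\cap D$, and
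\begin{equation}\label{zn}
z_n:=t_n^{-1/2}v_n-w\wto0\ \text{ in }H^1_0,\qquad \limsup_n\|\nabla z_n\|^2\le\kappa .
\end{equation}
If $\la$ is simple, we can take $U_n=U$.
\end{lemma}

\begin{proof}
The span of the first $k$ eigenfunctions of $D\setminus K_n$ contains orthonormal functions $u_n^1,\dots,u_n^j$ that are orthogonal to $\E_-$. On their span, $Q(u)\le(\kappa+o(1))t_n\|u\|^2$.

Write $u_n^i=\phi_n^i-v_n^i$, with $\phi^i_n\in\E$ and $v_n^i\perp\E_-\oplus\E$. Then $Q(v_n^i)=Q(u_n^i)$, and $Q$ is coercive on $(\E_-\oplus\E)^\perp$. Up to a subsequence, $t_n^{-1/2}v_n^i\wto w^i\in(\E_-\oplus\E)^\perp$ and $\phi_n^i\to\phi^i$, where the $\phi^i$ are orthonormal. Let $V$ be their span.

Every $U\in S_V$ has the form $M(\phi^1,\dots,\phi^j)$, for a matrix $M$ of Euclidean norm one. We define $U_n$, $v_n$, $w$ by applying $M$ to $(\phi_n^i)$, $(v_n^i)$, $(w^i)$. Summing over the components and using that $z_n\to0$ in $L^2$, we get
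\[
\kappa+o(1)\ge t_n^{-1}Q(v_n)=Q(w)+\|\nabla z_n\|^2+o(1).
\]
Since $Q(w)\ge0$, \eqref{zn} follows. In the simple case $U_n=c_nU$ with $c_n\to1$, and we divide by $c_n$.
\end{proof}

The limit $w$ will be removed by localizing near $\partial D$. Let $D$ be Lipschitz, and let $0\le\eta_\rho\le1$ be cut-off functions supported in $\{\dist(\cdot,\partial D)\le2\rho\}$, with $|\nabla\eta_\rho|\le C/\rho$. By Hardy's inequality,
\begin{equation}\label{hardy}
\lim_{\rho\to0}\|\nabla(\eta_\rho w)\|=0\qquad\text{for every }w\in H^1_0(D).
\end{equation}

\section{Lower bounds by calibration}\label{sec:cal}

We write $x=(x',x_N)$. Let $\mathcal U\subset\R^N$ be an open set that meets each vertical line in a (possibly empty) interval. Let $h$ be harmonic in $\mathcal U$, with $\partial_Nh>0$, and suppose that $h$ tends to $0$ at the lower end of each of these intervals. On the open set $\mathcal U':=\{(x',h(x)):x\in\mathcal U\}$ we define a smooth field $A$ by
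\[
A(x',h(x))=\nabla h(x).
\]

\begin{lemma}\label{lem:identity}
Let $t_0>0$ and $\Theta(x',t):=\int_{t_0}^tA(x',\tau)\,d\tau$. If $u\ge t_0$ is locally Lipschitz and $(x',u(x))\in\mathcal U'$, then a.e.
\begin{equation}\label{identity}
|\nabla u|^2+|A(x',t_0)|^2\chi_{\{u>t_0\}}
=2\dv\big[\Theta(x',u)\big]+|\nabla u-A(x',u)|^2\chi_{\{u>t_0\}} .
\end{equation}
\end{lemma}

\begin{proof}
The equation $\Delta h=0$ reads $\sum_{i<N}\partial_iA_i+A\cdot\partial_tA=0$. Integrating in $t$ and using the chain rule, we obtain
\[
2\dv[\Theta(x',u)]=2A(x',u)\cdot\nabla u-|A(x',u)|^2+|A(x',t_0)|^2 .
\]
This is \eqref{identity} on $\{u>t_0\}$. On $\{u=t_0\}$ we have $\nabla u=0$ a.e., and both sides vanish.
\end{proof}

The first application concerns a Lipschitz box. Let $G$ be its Green function with a fixed pole, and let $P$ be the boundary value of $|\nabla G|$. Near $x_0\in\partial D$ we choose coordinates in which $D$ is an epigraph, and we denote by $\Pi$ the vertical projection onto $\partial D$.

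\begin{proposition}\label{prop:lip}
There is a ball $B$ centered at $x_0$ such that, for every $c>0$ and every $v\in H^1_0(D)$ with compact support in $B$,
\[
\int_D|\nabla v|^2\ge c^2\int_{D\cap\{v\ge cG\}}P(\Pi x)^2\,dx .
\]
\end{proposition}

\begin{proof}
By (A2) we can take $h=G$, with $\mathcal U$ the part of a small cylinder lying above the graph. We choose $B$ so that $D\cap B\subset\mathcal U$, and we may assume $c=1$.

Suppose first that $0\le v\in C^\infty_c(\mathcal U)$, and let $0<t_0<\min_{\operatorname{supp}v}G$. On $\mathcal U\cap\{G>t_0\}$ the function $u=\max\{G-v,t_0\}$ differs from $G$ only on a compact set. We subtract \eqref{identity} for $G$ from \eqref{identity} for $u$ and integrate. Since $G$ is harmonic and $u$ is a truncation of $G-v$,
\[
\int|\nabla v|^2\ge\int\big(|\nabla u|^2-|\nabla G|^2\big)\ge\int_{\mathcal U\cap\{v\ge G\}}|A(x',t_0)|^2 .
\]
Now let $t_0\to0$, using (A3) and Fatou's lemma.

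For general $v$, take $0\le v_n\in C_c^\infty(\mathcal U)$ converging to $v^+$ in $H^1$ and a.e. For $\theta>0$, almost every point of $D\cap\{v\ge G\}$ eventually belongs to $\{(1+\theta)v_n\ge G\}$. We conclude by Fatou's lemma, and then let $\theta\to0$.
\end{proof}

The second application is an isoperimetric inequality for the relative capacity in the half-plane $\Hp=\{(x,y):y>0\}$.

\begin{proposition}\label{prop:astroid}
Let $v\in H^1_0(\Hp)$ have bounded support, and let $v=xy$ a.e.\ on $K\subset\Hp$. Then
\begin{equation}\label{astroid}
\int_\Hp|\nabla v|^2\ge\frac3{2\pi}|K|^2 .
\end{equation}
If $(v_n,K_n)$ are such pairs, with $|K_n|=\pi/3$ and $\int|\nabla v_n|^2\to\pi/6$, then $|K_n\triangle\A|\to0$.
\end{proposition}

\begin{proof}
\emph{Step 1: the profile.} The map $\zeta\mapsto z=x+iy=\zeta+\frac13\zeta^{-3}$ sends $\{|\zeta|>1,\ \operatorname{Im}\zeta>0\}$ conformally onto $\Hp\setminus\A$. We define
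\[
u^*:=\tfrac12\operatorname{Im}(\zeta^2+\zeta^{-2})\ \text{ in }\Hp\setminus\A,\qquad u^*:=0\ \text{ in }\A,\qquad v^*:=xy-u^* .
\]
The function $u^*$ is locally Lipschitz in $\overline\Hp$, odd in $x$, and zero on $\{y=0\}$. Outside $\A$ we have
\begin{equation}\label{profile}
\partial_yu^*+i\,\partial_xu^*=\zeta,\qquad
v^*=\operatorname{Im}\big(-\tfrac16\zeta^{-2}+\tfrac1{18}\zeta^{-6}\big).
\end{equation}
Applying the area formula to the Laurent series of $z$ and $z^2/2$, and using \eqref{profile}, we find
\begin{equation}\label{values}
|\A|=\frac\pi3,\qquad
\int_\Hp|\nabla v^*|^2=\int_\A|z|^2+\int_{\Hp\setminus\A}|\nabla v^*|^2=\frac{7\pi}{54}+\frac{\pi}{27}=\frac\pi6 .
\end{equation}

By \eqref{profile}, $\partial_xu^*>0$ outside $\A$. For $t\ne0$, let $A(y,t)$ be the value of $\nabla u^*$ at the unique point of height $y$ where $u^*=t$. As $t\to0^\pm$, $|A(y,t)|^2$ tends to a limit $\gamma(y)\ge1$, and $\gamma(y)=1$ for $y\le4/3$. Moreover $u^*\ge(x-\frac13)y$ for $x>4/3$. Hence $A$ is bounded on each set $\{0<|t|\le Cy\le C^2\}$.

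\emph{Step 2: the inequality.} Suppose that $v$ is Lipschitz, and let $u=xy-v$. Let $\eta_R$ be a cut-off function between $B_R$ and $B_{2R}$, where $B_R\supset\operatorname{supp}v$. We set $v_R=v+(1-\eta_R)v^*$ and $u_R=xy-v_R$, so that $u_R=u^*$ outside $B_{2R}$.

We apply Lemma \ref{lem:identity} with $h=u^*$ on $\{u^*>0\}$ and with $x$ as the vertical variable. The functions $\max\{u_R,t_0\}$ and $\max\{u^*,t_0\}$ differ only on a compact subset of $\Hp$. We subtract their identities, integrate, and let $t_0\to0$. Dominated convergence applies, since $|u_R|+|u^*|\le Cy$ in $B_{2R}\cap\Hp$. By symmetry the same can be done for the negative parts. The sum of the two results is
\[
\int_\Hp\big(|\nabla u_R|^2-|\nabla u^*|^2\big)-\int_{\{u_R=0\}}\gamma+|\A|
=\int_{\{u_R\ne0\}}|\nabla u_R-A(y,u_R)|^2 .
\]
As $xy$ is harmonic, the first integral equals $\int(|\nabla v_R|^2-|\nabla v^*|^2)$. Letting $R\to\infty$, and using \eqref{values} and $\gamma\ge1$, we obtain
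\begin{equation}\label{remainder}
\int_\Hp|\nabla v|^2-|\{u=0\}|+\frac\pi6\ \ge\int_{\{u\ne0\}}|\nabla u-A(y,u)|^2\ \ge0 .
\end{equation}

A general $v$ is the $H^1$ limit of Lipschitz functions with bounded support that vanish on $\{y=0\}$ and coincide with $v$ outside sets of arbitrarily small measure. To see this, apply \cite[Section 6.6]{EG} to the odd extension of $v$ and take odd parts. Hence $\int|\nabla v|^2\ge|K|-\pi/6$ in general. The scaling $v\mapsto\rho^{-2}v(\rho\,\cdot)$ allows us to assume $|K|=\pi/3$, and \eqref{astroid} follows.

\emph{Step 3: stability.} By the same approximation we may assume that the $v_n$ are Lipschitz, with $|K_n|\to\pi/3$. Then the remainder in \eqref{remainder} tends to zero. Up to a subsequence, $u_n=xy-v_n$ converges to some $u$, weakly in $H^1_{\rm loc}(\overline\Hp)$ and a.e. It follows that $\nabla u=A(y,u)$ a.e.\ in $\{u\ne0\}$. By the Poincar\'e inequality in strips, $u(x,y)-xy\in L^2(\R,dx)$ for a.e.\ $y$.

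For a.e.\ $y$, the function $u(\cdot,y)$ thus solves, where it is not zero, the same autonomous first order equation as $u^*(\cdot,y)$, and this equation has a positive right-hand side. Consequently $u^\pm(\cdot,y)=(u^*)^\pm(\cdot-c_\pm,y)$ for some numbers $c_\pm$. Square integrability forces $c_\pm=0$, so that $u=u^*$.

Since $u_n=0$ on $K_n$, every weak limit of $\chi_{K_n}$ vanishes outside $\A$. No mass escapes to infinity, because $\int_{K_n}|z|^2\le\int|\nabla v_n|^2$. Hence $|K_n\setminus\A|\to0$, and the claim follows from $|K_n|\to|\A|$.
\end{proof}

\section{First order asymptotics in Lipschitz boxes}\label{sec:first}

In this section $D$ is Lipschitz. By (A1), for $U\in\E^j$ the quotient $U/G$ is continuous up to $\partial D$, and $|\partial_\nu U|=|U/G|\,P$ a.e.\ on $\partial D$. As $P$ can be unbounded, we first examine the zeros of this quotient.

\begin{lemma}\label{lem:zero}
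If $x_0\in\partial D$ and $(U/G)(x_0)=0$, then $\ell_U(x_0)=0$.
\end{lemma}

\begin{proof}
Let $x_0=0$ and $M(r):=\sup_{B_r}|U|$. By (A1),
\begin{equation}\label{holder}
\frac{|U(x)|}{G(x)}\le C\Big(\frac{|x|}r\Big)^\alpha\frac{M(r)}{G(re_N)}\qquad\text{in }D\cap B_{r/2}.
\end{equation}
By (A3), the mean of $|\partial_\nu U|$ on $\partial D\cap B_{r/2}$ is then at most $CM(r)/r$. So it suffices to show that $M(r)=O(r^{1+\beta})$, for a fixed $\beta\in(0,\beta_0)$ with $\beta_0$ as in (A4).

If this fails, there are $r_n\to0$ such that $M(Rr_n)\le2R^{1+\beta}M(r_n)$ for all $R\ge1$. Up to a subsequence, $U(r_n\cdot)/M(r_n)$ and $G(r_n\cdot)/G(r_ne_N)$ converge locally uniformly to functions $U_\infty\not\equiv0$ and $G_\infty$. Both limits are harmonic in a Lipschitz epigraph and vanish outside it, and $G_\infty$ is positive there.

By \eqref{holder}, $|U_\infty|\le C|x|^\alpha G_\infty$ near $0$. The boundary Harnack principle then shows that a nontrivial component of $U_\infty$ must change sign. Its growth is at most $2R^{1+\beta}$, which contradicts (A4).
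\end{proof}

\begin{proposition}\label{prop:lower}
Let $|K_n|=\e_n\to0$ and $\e_n^{-1}\chi_{K_n}\overset*\wto\mu$, and suppose that $\limsup_n(\la_k(D\setminus K_n)-\la)/\e_n\le\kappa<\infty$. Then there is a subspace $V\subset\E$ of dimension $j$ such that the probability measure $\mu$ is supported in $Z_V\cup\partial D$ and
\[
\int\ell_U\,d\mu\le\kappa\qquad\text{for every }U\in S_V .
\]
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:lower} with $t_n=\e_n$, and we fix $U\in S_V$. Since $\e_n^{-1/2}v_n$ converges in $L^2$ and $|K_n|\to0$,
\begin{equation}\label{conc}
\e_n^{-1}\int_{K_n}|U_n|^2=\e_n^{-1}\int_{K_n}|v_n|^2\to0 .
\end{equation}
Hence $U=0$ on $D\cap\operatorname{supp}\mu$. As $U$ is arbitrary, $\operatorname{supp}\mu\subset Z_V\cup\partial D$.

Up to a subsequence, $|\nabla z_n|^2dx\overset*\wto\sigma$, where $\sigma(\overline D)\le\kappa$. For every Lipschitz function $\eta$ we have
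\begin{equation}\label{defect}
\|\nabla(\eta z_n)\|^2\to\int\eta^2d\sigma,\qquad
\e_n^{-1}\|\nabla(\eta v_n)\|^2\to\int\eta^2d\sigma+\|\nabla(\eta w)\|^2 .
\end{equation}
It suffices to show that $\sigma\ge\ell_U\mu$.

\emph{Interior points.} Let $O:\R^j\to\R^N$ be linear with operator norm at most one, and let $\eta\in C_c^\infty(D)$. Every compactly supported $H^1$ vector field $Y$ satisfies $\int|\nabla Y|^2\ge\int(\dv Y)^2$. Therefore
\[
\|\nabla(\eta z_n)\|^2\ge\int_{K_n}\big(\dv(\eta Oz_n)\big)^2 .
\]
Almost everywhere on $K_n$ we have $\nabla v_n=\nabla U_n$, and so
\[
\dv(\eta Oz_n)=\e_n^{-1/2}\eta\dv(OU_n)-\eta\dv(Ow)+\nabla\eta\cdot Oz_n .
\]
The last two terms tend to zero in $L^2(K_n)$. By \eqref{defect}, $\sigma\ge(\tr O\nabla U)^2\mu$ in $D$. Taking the supremum over a countable dense set of maps $O$, we obtain $\sigma\ge\|\nabla U\|_*^2\,\mu$ in $D$.

\emph{Boundary points.} Let $x_0\in\partial D$ and $0<t<\ell_U(x_0)$. By Lemma \ref{lem:zero}, $(U/G)(x_0)\ne0$; let $e$ be the unit vector in its direction. Choose $c<|U/G|(x_0)$ close to this value. In a small ball $B$ centered at $x_0$ we then have, for large $n$,
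\[
e\cdot U_n\ge cG\quad\text{and}\quad c^2P(\Pi x)^2\ge t\qquad\text{a.e.\ in }D\cap B .
\]
Let $\eta\in C_c^\infty(B;[0,1])$, and let $\eta_\rho$ be as in \eqref{hardy} and equal to one near $\partial D$. Proposition \ref{prop:lip}, applied to $\eta\eta_\rho\,e\cdot v_n$, gives
\[
t\,|K_n\cap\{\eta\eta_\rho=1\}|\le\|\nabla(\eta\eta_\rho v_n)\|^2 .
\]
We divide by $\e_n$, let $n\to\infty$ and then $\rho\to0$. By \eqref{defect} and \eqref{hardy},
\[
t\,\mu\big(\partial D\cap\operatorname{int}\{\eta=1\}\big)\le\int_{\partial D}\eta^2d\sigma .
\]
Thus $\sigma\ge t\mu$ on $\partial D\cap B$. For each rational $t$, countably many such balls cover $\partial D\cap\{\ell_U>t\}$. Hence $\sigma\ge\ell_U\mu$ on $\partial D$.
\end{proof}

We turn to the upper bound. Fix $V\subset\E$ of dimension $j$. We call \emph{elementary} the following quadratic forms on $V$:
\begin{enumerate}[\rm(a)]
\item $q(\phi)=|\partial_\nu\phi(x_0)|^2$, where $x_0\in\partial D$ is a good point in the sense of (A3);
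\item $q(\phi)=\nabla\phi(x_0)\cdot M^{-1}\nabla\phi(x_0)$, where $x_0\in Z_V$ and $M$ is a positive definite symmetric matrix with $\tr M=1$.
\end{enumerate}

\begin{lemma}\label{lem:elementary}
Let $q$ be an elementary form at $x_0$, and let $\delta>0$. For small $r>0$ there are compact sets $K_r\subset\overline D\cap B_{Cr}(x_0)$ and linear maps $T_r:V\to H^1_0(D)$ with the following properties. The function $T_r\phi$ is supported in $B_{Cr}(x_0)$, $\phi-T_r\phi\in H^1_0(D\setminus K_r)$, $r^{-N}|K_r|$ has a positive limit, and
\[
\|\nabla T_r\phi\|^2\le|K_r|\,\big(q(\phi)+\delta\|\phi\|^2\big)\qquad\text{for all }\phi\in V .
\]
\end{lemma}

\begin{proof}
Let $x_0=0$. As $V$ has finite dimension, all the limits below are uniform on its unit sphere.

In case (a), let $e_N$ be the inner normal. Take $\eta\in C^\infty_c(\R^{N-1})$ equal to one on the unit ball $B'$, and $\xi\in C_c^\infty(\R)$ equal to one on $[-1,1]$. For $\theta\in(0,1)$ we set
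\[
\omega(x):=\frac{\theta\,\eta(x')\xi(x_N)}{\max\{x_N,\theta\}},\qquad
K_r:=\overline D\cap r\big(\overline{B'}\times[-\theta,\theta]\big),\qquad
T_r\phi:=\omega(\cdot/r)\,\phi .
\]
Then $r^{-N}|K_r|\to\theta|B'|$. With $\omega_r=\omega(\cdot/r)$, the equation for $\phi$ gives $\|\nabla T_r\phi\|^2=\int\phi^2(|\nabla\omega_r|^2+\la\omega_r^2)$. Hence, by (A3),
\[
r^{-N}\|\nabla T_r\phi\|^2\to q(\phi)\int_{\{x_N>0\}}x_N^2|\nabla\omega|^2=q(\phi)\Big(\theta\int\eta^2+O(\theta^2)\Big).
\]
We choose $\int\eta^2$ close to $|B'|$, and then $\theta$ small.

In case (b), let $E$ and $\Psi$ be the ellipsoid and the potential given by (A5). For $p\in\R^N$, the function $v_p:=M^{-1}p\cdot\nabla\Psi$ equals $p\cdot x$ on $E$. Two integrations by parts give
\[
\int_{\R^N}|\nabla v_p|^2=\int_{\R^N}\big(M^{-1}p\cdot D^2\Psi\,M^{-1}p\big)\,\Delta\Psi=|E|\;p\cdot M^{-1}p .
\]
As $v_p=O(|x|^{1-N})$, a cut-off function $\eta$ equal to one on a large ball changes this energy by an arbitrarily small multiple of $|p|^2$. With $p=\nabla\phi(0)$, we set
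\[
K_r:=rE,\qquad T_r\phi(x):=\eta(x/r)\big[r\,v_p(x/r)+\phi(x)-p\cdot x\big].
\]
Since $\phi(0)=0$, the part containing $\phi(x)-p\cdot x$ has energy $O(r^{N+2})$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:first}]
For $U\in S_V$, let $m_V(U):=\inf_{Z_V\cup\partial D}\ell_U$. For a matrix $X$ with $N$ columns, the Cauchy--Schwarz inequality gives $\inf_M\tr(XM^{-1}X^T)=\|X\|_*^2$, where $M$ ranges as in (b). Moreover, the infimum of $|\partial_\nu U|^2$ over the good points is its essential infimum. Hence
\[
m_V(U)=\inf_{q\in\mathcal Q_V}\sum_{i=1}^jq(U_i),
\]
where $\mathcal Q_V$ is the convex hull of the elementary forms. In particular $m_V$ is finite and upper semicontinuous, and it attains its maximum $m(V)$ on $S_V$.

The sum is bilinear in $q$ and $\sum_iU_i\otimes U_i$. As $U$ varies in $S_V$, the latter fills the compact convex set of nonnegative symmetric operators on $V$ with trace one. By the minimax theorem,
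\[
m(V)=\inf_{q\in\mathcal Q_V}\ \max_{\phi\in V,\ \|\phi\|=1}q(\phi).
\]

Given $\delta>0$, choose a finite convex combination $q=\sum_lt_lq_l$ of elementary forms such that $q(\phi)\le(m(V)+\delta)\|\phi\|^2$. Since $M\mapsto M^{-1}$ is operator convex, we may assume that the $q_l$ are based at distinct points. At each of these points we place the obstacle of Lemma \ref{lem:elementary}, with volume $(1+\delta+o(1))t_l\e$, and we add the corresponding maps. Lemma \ref{lem:upper} yields
\[
\limsup_{\e\to0^+}\frac{\la_{k,\e}-\la}\e\le(1+\delta)(m(V)+2\delta).
\]
Thus the upper limit is at most $\inf_Vm(V)$.

Conversely, let $|K_n|=\e_n\to0$ and $\la_k(D\setminus K_n)=\la_{k,\e_n}+o(\e_n)$. Pass to a subsequence along which $(\la_{k,\e_n}-\la)/\e_n\to\kappa$ and $\e_n^{-1}\chi_{K_n}\overset*\wto\mu$. Proposition \ref{prop:lower} provides a subspace $V$ such that, for every maximizer $U$ of $m_V$,
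\[
m(V)\le\int\ell_U\,d\mu\le\kappa\le\inf_{V'}m(V').
\]
All these quantities therefore coincide. This proves \eqref{kappa}, and shows that $V$ is minimizing and that $\ell_U=\kappa_k$ $\mu$-a.e.
\end{proof}

\section{The quadratic regime}\label{sec:quad}

We work under the assumptions of Theorem \ref{thm:quad}. Near $\partial D$ we write $\phi=y\psi$, where $\psi$ is smooth and equals $-\partial_\nu\phi$ on $\partial D$. On $\Sigma$ we have $y=\psi=0$, and so $0=\Delta\phi=2\nabla y\cdot\nabla\psi$. Thus $\nabla\psi$ is tangent to $\partial D$, normal to $\Sigma$, and has length $a$.

It follows that $(x,y,s)=(\psi/a(s),y,s)$ maps a neighbourhood of $\Sigma$ in $\overline D$ diffeomorphically onto a neighbourhood of $\{0\}\times\Sigma$ in $\overline\Hp\times\Sigma$. Its differential is an isometry along $\Sigma$, and $\phi=a(s)xy$. In the $\rho$-neighbourhood $\Sigma_\rho$ of $\Sigma$, this change of variables alters volumes and Dirichlet integrals only by a factor $1+O(\rho)$.

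\begin{proof}[Proof of Theorem \ref{thm:quad}]
\emph{Upper bound.} Let $v^*$ be as in \eqref{profile}, and let $\tilde v=\eta v^*$, where $\eta$ is a cut-off function equal to one on a large ball. By \eqref{values}, $\int|\nabla\tilde v|^2$ is as close to $\pi/6$ as we wish. For small $t>0$ and $r(s):=t/a(s)$, we define
\[
K:=\{(x,y)\in r(s)\A\},\qquad
T\phi:=a(s)\,r(s)^2\,\tilde v\Big(\frac x{r(s)},\frac y{r(s)}\Big).
\]
Then $\phi-T\phi\in H^1_0(D\setminus K)$. The derivatives in $s$ contribute $O(t^6)$ to the energy, so that
\[
|K|=(1+o(1))\frac\pi3It^2,\qquad
\|\nabla T\phi\|^2=(1+o(1))\,It^4\int_\Hp|\nabla\tilde v|^2 .
\]
Choosing $t$ so that $|K|=\e$, Lemma \ref{lem:upper} gives $\limsup\e^{-2}(\la_{k,\e}-\la)\le3/(2\pi I)$.

\emph{Lower bound.} Let $|K_n|=\e_n\to0$ and $\e_n^{-2}(\la_k(D\setminus K_n)-\la)\to\kappa<\infty$. Lemma \ref{lem:lower}, with $t_n=\e_n^2$, provides functions $v_n$ equal to $\phi$ on $K_n$ and of size $O(\e_n)$ in $H^1$. Thus $\int_{K_n}(\phi^2+|\nabla\phi|^2)=O(\e_n^2)$. By \eqref{transv} the integrand is positive on $\overline D\setminus\Sigma$, and so $|K_n\setminus\Sigma_\rho|=O(\e_n^2)$ for each fixed $\rho$.

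Let $\eta_\rho$ be a cut-off function between $\Sigma_\rho$ and $\Sigma_{2\rho}$. By \eqref{zn}, \eqref{hardy} and a diagonal argument, there are $\rho_n\to0$ such that $\tilde v_n:=\eta_{\rho_n}v_n$ satisfies
\[
\|\nabla\tilde v_n\|^2\le(\kappa+o(1))\e_n^2,\qquad |K_n\setminus\Sigma_{\rho_n}|=o(\e_n).
\]
For $s\in\Sigma$, let $K_n(s)\subset\overline\Hp$ be the section of $K_n\cap\Sigma_{\rho_n}$, and set
\[
m_n(s):=|K_n(s)|,\qquad e_n(s):=a(s)^{-2}\int_\Hp|\nabla_{x,y}\tilde v_n|^2,\qquad m_n^*(s):=\frac{\e_n}{Ia(s)^2}.
\]
By \eqref{astroid}, $e_n\ge\frac3{2\pi}m_n^2$ a.e.\ on $\Sigma$. Furthermore $\int_\Sigma m_n=(1+o(1))\e_n$ and $\int_\Sigma a^2e_n\le(\kappa+o(1))\e_n^2$. Completing the square, we obtain
\begin{equation}\label{square}
\int_\Sigma a^2\Big(e_n-\frac3{2\pi}m_n^2\Big)+\frac3{2\pi}\int_\Sigma a^2(m_n-m_n^*)^2
\le\Big(\kappa-\frac3{2\pi I}+o(1)\Big)\e_n^2 .
\end{equation}
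Hence $\kappa\ge3/(2\pi I)$, which proves the expansion.

\emph{Shape of the obstacles.} If $\kappa=3/(2\pi I)$, then \eqref{square} shows that $m_n/m_n^*\to1$ in $L^2(\Sigma)$, and that $e_n/m_n^2\to3/(2\pi)$ in measure. The section $K^*_{\e_n}(s)$ of $K^*_{\e_n}$ is the dilate of $\A$ with area $m_n^*(s)$. After scaling, the last part of Proposition \ref{prop:astroid} gives $\e_n^{-1}|K_n(s)\triangle K^*_{\e_n}(s)|\to0$ in measure. These functions of $s$ are bounded by $(m_n+m_n^*)/\e_n$, which is bounded in $L^2(\Sigma)$. They therefore tend to zero in $L^1(\Sigma)$.
\end{proof}

\section{Simply connected planar boxes}\label{sec:plane}

Here $k=1$ and $\Phi:=\phi_0\circ f\in H^1_0(\Dd)$, so that $-\Delta\Phi=\la|f'|^2\Phi$. We begin with the continuity of $b$. The argument is in the spirit of the Cranston--McConnell inequality \cite{CM}.

\begin{lemma}\label{lem:b}
For $\tau\in(0,1)$, let $h_\tau\in H^1_0(\Dd)$ solve $-\Delta h_\tau=\la|f'|^2\Phi\chi_{\{|z|<\tau\}}$. Then $h_\tau/(1-|z|)\to b$ uniformly in $\Dd$ as $\tau\to1$. In particular, $b$ extends to a positive continuous function on $\overline\Dd$.
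\end{lemma}

\begin{proof}
Let $g$ be the Green function of $\Dd$, and let $B_z$ be the disk of center $z$ and radius $(1-|z|)/2$. For $w\notin B_z$ we have $(1-|w|)g(z,w)\le C(1-|z|)$. Since $|f'|^2$ is subharmonic, we also have
\[
\int_{B_z}g(z,w)(1-|w|)|f'(w)|^2dw\le C(1-|z|)\int_{\frac32B_z}|f'|^2 .
\]
Consider the operator $\mathcal G_\tau u:=\la\int_{\{|w|>\tau\}}g(\cdot,w)u(w)|f'(w)|^2dw$. As $|f'|^2$ is integrable, these estimates show that its norm with respect to $\sup|u|/(1-|z|)$ tends to zero as $\tau\to1$. Its norm on $H^1_0(\Dd)$ also tends to zero, by the Sobolev inequality in $D$.

Now $\Phi=h_\tau+\mathcal G_\tau\Phi$. For $\tau$ close to one, $\Phi=\sum_{i\ge0}\mathcal G_\tau^ih_\tau$, with convergence in both norms. Hence $b$ is bounded, and $(\Phi-h_\tau)/(1-|z|)=\mathcal G_\tau\Phi/(1-|z|)\to0$ uniformly. Finally $h_\tau\le\Phi$, and $h_\tau$ is harmonic near $\partial\Dd$. So $h_\tau/(1-|z|)$ is continuous on $\overline\Dd$, and it is positive there by Hopf's lemma.
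\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Let $\kappa_*:=\liminf_{|z|\to1}b^2/|f'|^2$. By the maximum principle for $f'$, this number is finite, and it is positive exactly when $f'$ is bounded.

\emph{Upper bound.} We write $z=re^{i\vartheta}$. Let $p(\vartheta)$ be smooth and positive, and let $\xi(r)$ be a cut-off function equal to zero near $0$ and to one for $r\ge1/2$. For small $t>0$ we set
\[
\omega_t:=\xi(r)\min\Big\{1,\frac{tp(\vartheta)}{1-r}\Big\},\qquad
K_t:=\overline D\setminus f(\{1-r>tp(\vartheta)\}).
\]
The function $u_t:=(1-\omega_t\circ f^{-1})\phi_0$ belongs to $H^1_0(D\setminus K_t)$, and $\|u_t\|\to1$. By the equation for $\phi_0$ and conformal invariance,
\[
Q(u_t)=\int_\Dd\Phi^2|\nabla\omega_t|^2=t\int_{\partial\Dd}b^2p+o(t).
\]
The measure $|K_t\cap D|=\int_{\{1-r\le tp\}}|f'|^2$ is continuous in $t$ and tends to zero with $t$.

If $f'$ is not in the Hardy space $H^2$, then $|K_t\cap D|/t\to\infty$, and so $\la_{1,\e}-\la=o(\e)$. If $f'\in H^2$, then $|K_t\cap D|/t\to\int_{\partial\Dd}p|f'|^2$. Optimizing in $p$, we get
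\[
\limsup_{\e\to0^+}\frac{\la_{1,\e}-\la}\e\le\kappa':=\essinf_{\partial\Dd}\frac{b^2}{|f'|^2}.
\]
In this case $|f'|^2$ is bounded by the Poisson integral of its boundary values. Hence $\kappa'|f'|^2$ is bounded by the Poisson integral of the continuous function $b^2|_{\partial\Dd}$, and $\kappa'\le\kappa_*$.

\emph{Lower bound.} Let $|K_n\cap D|=\e_n\to0$ and $(\la_1(D\setminus K_n)-\la)/\e_n\to\kappa$. Take $v_n$ and $w$ from Lemma \ref{lem:lower}, with $t_n=\e_n$ and $U_n=\phi_0$. As in \eqref{conc}, each compact subset of $D$ meets $K_n$ in a set of measure $o(\e_n)$.

Let $\eta_\rho$ be a cut-off function in $\Dd$ as in \eqref{hardy}, equal to one on $\{1-|z|\le\rho\}$. We set $\tilde v_n:=\eta_\rho\,(v_n\circ f)$ and $F_n:=f^{-1}(K_n\cap D)\cap\{1-|z|\le\rho\}$. On $F_n$ we have $\tilde v_n=\Phi\ge h_\tau$. Since $h_\tau$ is superharmonic,
\[
\int_\Dd|\nabla\tilde v_n|^2\ge\int_\Dd|\nabla\min\{\tilde v_n,h_\tau\}|^2\ge\int_{F_n}|\nabla h_\tau|^2
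\ge(1-o(1))\,\e_n\inf_{1-|z|\le\rho}\frac{|\nabla h_\tau|^2}{|f'|^2}.
\]
We divide by $\e_n$, let $n\to\infty$ and then $\rho\to0$. By \eqref{zn} and \eqref{hardy} in $\Dd$, we obtain $\kappa\ge\liminf_{|z|\to1}|\nabla h_\tau|^2/|f'|^2$. By Lemma \ref{lem:b}, $|\nabla h_\tau|\to b$ uniformly on $\partial\Dd$ as $\tau\to1$. Hence $\kappa\ge\kappa_*$.
\end{proof}

\appendix
\section{Known properties of harmonic functions}\label{app}

Let $D$ be a bounded Lipschitz domain, and let $G$ be its Green function with a fixed pole. Near a boundary point $x_0=0$ we write $D$ as an epigraph in the direction $e_N$, and we take $r$ small.

\begin{enumerate}[\rm({A}1)]
\item \emph{Boundary Harnack principle} \cite{JK}, \cite[Chapter 11]{CS}. Two positive harmonic functions that vanish on a portion of a Lipschitz boundary are locally comparable, and their quotient is H\"older continuous up to that portion. We apply this in $D\times\R$ to $G(x)$ and to $e^{\sqrt\la\,t}\phi(x)$, written locally as a difference of positive harmonic functions. For $\phi\in\E$, it shows that $\phi/G$ is continuous up to $\partial D$ and that, for some $\alpha>0$,
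\[
[\phi/G]_{C^{0,\alpha}(D\cap B_{r/2})}\le Cr^{-\alpha}\,\frac{\sup_{B_r}|\phi|}{G(re_N)} .
\]

\item \emph{Monotonicity} \cite[Chapter 11]{CS}. We have $\partial_NG>0$ in $D\cap B_r$.

\item \emph{Dahlberg's theorem} \cite{Da,JK}. The gradient $\nabla G$ has a nontangential limit $-P\nu$ a.e.\ on $\partial D$. The function $P$ is the density of harmonic measure, and
\[
\int_{\partial D\cap B_r}P\le Cr^{N-2}G(re_N).
\]
We call $x\in\partial D$ \emph{good} if $\partial D$ is differentiable at $x$, the nontangential limit exists at $x$, and $x$ is a Lebesgue point of $P$. Almost every point is good. At a good point, (A1) and the Carleson estimate give
\[
\frac{\phi(x+r\xi)}r\to-\partial_\nu\phi(x)\,(-\xi\cdot\nu(x))^+
\]
locally uniformly in $\xi$, where $\partial_\nu\phi=-(\phi/G)P$.

\item \emph{The Friedland--Hayman estimate} \cite{FH}. Let $u$ be continuous in $\R^N$ and harmonic in $\{u\ne0\}$. Suppose that $u$ changes sign and vanishes on the cone $\{x_N\le-L|x'|\}$. Then $\sup_{B_R}|u|\ge cR^{1+\beta_0}$ for large $R$, with $\beta_0=\beta_0(N,L)>0$. Indeed, let $\beta_0$ be the fraction of the sphere occupied by the cone. On every large sphere, the characteristic constants of $\{u>0\}$ and $\{u<0\}$ add up to at least $2+2\beta_0$, and the growth estimate of \cite{FH} applies to $u^+$ and $u^-$.

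\item \emph{Potentials of ellipsoids} \cite{DF}. For every positive definite symmetric matrix $M$ with $\tr M=1$, there is a closed ellipsoid $E$ centered at the origin whose Newtonian potential $\Psi$, normalized by $\Delta\Psi=\chi_E$, satisfies $\nabla\Psi(x)=Mx$ on $E$. Moreover $\nabla\Psi$ is Lipschitz, and $\nabla\Psi=O(|x|^{1-N})$ at infinity.
\end{enumerate}

\begin{thebibliography}{99}\small
\bibitem{AFHL} L. Abatangelo, V. Felli, L. Hillairet, C. L\'ena, Spectral stability under removal of small capacity sets and applications to Aharonov--Bohm operators, \emph{J. Spectr. Theory} 9 (2019).
\bibitem{ALM} L. Abatangelo, C. L\'ena, P. Musolino, Ramification of multiple eigenvalues for the Dirichlet-Laplacian in perforated domains, \emph{J. Funct. Anal.} 283 (2022).
\bibitem{AAC} G. Alberti, L. Ambrosio, X. Cabr\'e, On a long-standing conjecture of E. De Giorgi: symmetry in 3D for general nonlinearities and a local minimality property, \emph{Acta Appl. Math.} 65 (2001).
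\bibitem{BL} T. Brian\c con, J. Lamboley, Regularity of the optimal shape for the first eigenvalue of the Laplacian with volume and inclusion constraints, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009).
\bibitem{BDM} G. Buttazzo, G. Dal Maso, An existence result for a class of shape optimization problems, \emph{Arch. Rational Mech. Anal.} 122 (1993).
\bibitem{CS} L. Caffarelli, S. Salsa, \emph{A Geometric Approach to Free Boundary Problems}, AMS, 2005.
\bibitem{CV} Y. Capdeboscq, M. Vogelius, Optimal asymptotic estimates for the volume of internal inhomogeneities in terms of multiple boundary measurements, \emph{ESAIM Math. Model. Numer. Anal.} 37 (2003).
\bibitem{Co} G. Courtois, Spectrum of manifolds with holes, \emph{J. Funct. Anal.} 134 (1995).
\bibitem{CM} M. Cranston, T. McConnell, The lifetime of conditioned Brownian motion, \emph{Z. Wahrsch. Verw. Gebiete} 65 (1983).
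\bibitem{Da} B. Dahlberg, Estimates of harmonic measure, \emph{Arch. Rational Mech. Anal.} 65 (1977).
\bibitem{DF} E. DiBenedetto, A. Friedman, Bubble growth in porous media, \emph{Indiana Univ. Math. J.} 35 (1986).
\bibitem{EFY} M. Engelstein, X. Fern\'andez-Real, H. Yu, Graphical solutions to one-phase free boundary problems, \emph{J. Reine Angew. Math.} 804 (2023).
\bibitem{EG} L. C. Evans, R. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 2015.
\bibitem{FH} S. Friedland, W. K. Hayman, Eigenvalue inequalities for the Dirichlet problem on spheres and the growth of subharmonic functions, \emph{Comment. Math. Helv.} 51 (1976).
\bibitem{H} A. Henrot, \emph{Extremum Problems for Eigenvalues of Elliptic Operators}, Birkh\"auser, 2006.
\bibitem{JK} D. Jerison, C. Kenig, Boundary behavior of harmonic functions in non-tangentially accessible domains, \emph{Adv. Math.} 46 (1982).
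\bibitem{KL} D. Kriventsov, F. Lin, Regularity for shape optimizers: the degenerate case, \emph{Comm. Pure Appl. Math.} 72 (2019).
\bibitem{Lip} R. Lipton, Inequalities for electric and elastic polarization tensors with applications to random composites, \emph{J. Mech. Phys. Solids} 41 (1993).
\bibitem{MTV} D. Mazzoleni, S. Terracini, B. Velichkov, Regularity of the free boundary for the vectorial Bernoulli problem, \emph{Anal. PDE} 13 (2020).
\bibitem{NSV} B. Noris, G. Siclari, G. Verzini, Minimization of the first eigenvalue of the Dirichlet Laplacian with a small volume obstacle, arXiv:2507.19339 (2025).
\bibitem{RTV} E. Russ, B. Trey, B. Velichkov, Existence and regularity of optimal shapes for elliptic operators with drift, \emph{Calc. Var. Partial Differential Equations} 58 (2019).
\bibitem{SV} G. Siclari, B. Velichkov, On the blow-up of the vectorial Bernoulli free boundary problems, preprint.
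\end{thebibliography}

\end{document}
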